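\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\CYdim}{\operatorname{CYdim}}
\newcommand{\st}{\Lambda\underline{\mbox{-mod}}}

\begin{document}

\title[Calabi-Yau objects via radical morphisms]
{Calabi-Yau objects via radical morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Cibils and Zhang on Calabi-Yau
(CY) objects. One elementary lemma on radical morphisms shows that the
end term and the middle term of an Auslander-Reiten triangle
$X[d-1]\to Y\to X\to X[d]$ satisfy CY duality. No Serre functor,
ordinary or generalized, is needed for this. For self-injective
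Nakayama algebras, one formula gives all the minimal CY modules, and
also the algebras having an indecomposable CY module.
\end{abstract}

\maketitle

\section{\bf Introduction}

Calabi-Yau (CY) objects were introduced by Cibils and Zhang [CZ] as a
local counterpart of CY categories. Their paper has four theorems. The
first relates indecomposable CY objects to Auslander-Reiten triangles,
the second describes the minimal CY objects, and the last two concern
self-injective Nakayama algebras ([CZ], Theorems 3.2, 4.2, 5.5 and 6.1).
We regard the first as the main one. Since [CZ] does not single it out,
we prove all four, under the original hypotheses (Theorems 3.1, 4.1, 5.2
and 6.1).

The difficult assertion of the first theorem is that the middle term of
the triangle is again CY, even when the category has no Serre functor.
In [CZ] this is deduced by a diagram chase from two results of Chen
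[Ch]: the objects having a Serre dual form a thick subcategory, and on
it the generalized Serre functor is a triangle functor. Chen proves the
former using the Frobenius category of coherent functors, and the latter
by a trace computation which extends a theorem of Bondal and Kapranov
[BK]. The end term is treated separately in [CZ], following Reiten and
Van den Bergh [RV].

We use none of these results. Both terms are handled by Lemma 3.2, whose
proof consists of extending one linear form and taking one cone
($\S 3$). After the description of the minimal CY objects ($\S 4$), we
label each module over a Nakayama algebra by its midpoint and its length.
This replaces the four cases of the classification in [CZ] by one
($\S 5$). The algebras with indecomposable CY modules are then read off,
with no computation on irreducible maps ($\S 6$).

Several ingredients are borrowed. The study of almost split morphisms
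through simple functors and injective envelopes goes back to Auslander
[Au]; for triangulated categories see Krause [Kr], Schmidt
([S], Appendix B), and Carlson and Webb ([CW], $\S 2$). The last of these
is closest to our point of view, but obtains injectivity of the
representable functors from a Serre functor. Lemma 3.2 is an elementary
form of the comparison of an essential extension with an injective one.
The construction of a triangle from a linear form, and the choice of
trace in 3.3, are those of [RV]. The argument of $\S 4$ is that of [CZ],
condensed. The coordinates of $\S 5$ express the familiar action of the
shift on $\Z A_{t-1}$ as a glide reflection (cf. [Am]). Lemma 6.2 is well
known (see [EH] for bimodules), and we prove it with the classical
resolution over a quotient of a hereditary ring [ENN]. For Theorem
6.1$(i)$ see also Bia\l kowski and Skowro\'nski [BS], and Dugas [D].

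\section{\bf Conventions and Preliminaries}

\subsection{}
Throughout, $k$ is any field, $D=\operatorname{Hom}_k(-,k)$, and $\A$ is
a Hom-finite Krull-Schmidt triangulated $k$-category. We write $(A,B)$
for $\operatorname{Hom}_{\A}(A,B)$. Kernels, images and quotients of
functors to vector spaces are formed objectwise. An {\em embedding} is a
natural transformation which is injective at each object.

A morphism $v\colon B\to C$ is {\em radical} if $1-yv$, or equivalently
$1-vy$, is invertible for every $y\colon C\to B$. Indecomposables have
local endomorphism rings. Hence a non-section starting at an
indecomposable is radical, and so is a non-retraction ending at one.

\subsection{}
A distinguished triangle
$W\xrightarrow{f}Y\xrightarrow{g}X\xrightarrow{h}W[1]$ is an
{\em Auslander-Reiten triangle} if $W$ and $X$ are indecomposable,
$h\ne0$, and $hp=0$ for every non-retraction $p$ ending at $X$. As
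$h\neq 0$, the map $f$ is not a section and $g$ is not a retraction, so
both are radical. We use the basic fact that the definition is self-dual
([H], I.4): given the other conditions, the last one is equivalent to
asking that every non-section starting at $W$ factor through $f$.

\subsection{}
Let $d\in\Z$. A non-zero object $X$ is a {\em $d$-th CY object} if
$(X,-)\cong D(-,X[d])$, or equivalently, after applying $D$, if
\[
(-,X[d])\cong D(X,-).
\]
It is {\em minimal} if no proper direct summand is a $d$-th CY object.
If $X[p]\cong X$ for some $p>0$, then $o([1]_X)$ denotes the least such
$p$, and $\CYdim(X)$ is the least $d\ge0$ for which $X$ is $d$-th CY.

A {\em Serre functor} is a $k$-linear autoequivalence $F$ with
$(Z,FX)\cong D(X,Z)$ naturally in $X$ and $Z$. If it exists, then by
Yoneda's lemma $X\ne0$ is $d$-th CY exactly when $FX\cong X[d]$. As in
[CZ], $\A$ is a {\em CY category} if $F\cong[d]$ as functors for some
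$d$. When $[1]$ has finite order, the least such $d\geq 0$ is the
{\em CY dimension} of $\A$.

\subsection{}
For $n\ge1$ and $t\ge2$, let $\Lambda=\Lambda(n,t)$ be the path algebra
of the cyclic quiver with arrows $i\to i+1$, $i\in\Z/n\Z$, modulo the
paths of length $t$. Paths are composed from right to left. The algebra
is generated by the trivial paths $e_i$ and the sum $x$ of all arrows.
Putting $M_i=e_iM$ identifies finite-dimensional left $\Lambda$-modules
with finite-dimensional $\Z/n\Z$-graded $k[x]/(x^t)$-modules, where
$\deg x=1$. The degree shift is given by $M\langle j\rangle_i=M_{i-j}$,
so that $\langle n\rangle$ is the identity functor. The indecomposables
are the modules $S_i^l=(k[x]/(x^l))\langle i\rangle$ with $i\in\Z/n\Z$
and $1\le l\le t$. The projective ones are those with $l=t$.

As for any self-injective algebra, the stable category $\st$ is
triangulated with $[1]=\Omega^{-1}$, and the Auslander-Reiten formula
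says that $F=\Omega\circ\mathcal N$ is a Serre functor, where
$\mathcal N=D\Lambda\otimes_\Lambda-$ ([H], I.2; [ARS], Chap. IV; see
also [D], $\S 2$). A {\em $d$-th CY module} is a module with no
projective summand which is a $d$-th CY object of $\st$.

\section{\bf Indecomposable Calabi-Yau objects}

This section proves the main theorem. We do not assume that $\A$ has a
Serre functor.

\subsection{}
The statement is the following ([CZ], Theorem 3.2).

\begin{thm}
An indecomposable object $X$ of $\A$ is a $d$-th CY object if and only
if there is an Auslander-Reiten triangle
\begin{equation}\label{AR}
X[d-1]\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }X\xrightarrow{\ h\ }X[d].
\end{equation}
In this case $(-,Y[d])\cong D(Y,-)$; that is, $Y$ is a $d$-th CY object
as well, unless it is zero.
\end{thm}

\subsection{}
We need one lemma.

\begin{lem}
Let $v\colon B\to C$ be radical and let $M$ be an object. If the
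subfunctor $K=\Ker(-,v)$ of $(-,B)$ embeds in $D(M,-)$, then so does
$(-,B)$.
\end{lem}

\begin{proof}[\bf Proof]
Let $\psi$ be the embedding. Extend the linear form
$z\mapsto\psi(z)(1_M)$ on $K(M)$ to a linear form $\lambda$ on $(M,B)$.
Then $\varphi(z)(u)=\lambda(zu)$ defines a natural transformation
$\varphi\colon(-,B)\to D(M,-)$, which extends $\psi$ because $\psi$ is
natural.

Suppose that $z\colon Z\to B$ has $\varphi(z)=0$, and take a
distinguished triangle $V\xrightarrow{w}Z\xrightarrow{vz}C\to V[1]$.
Then $zw\in K(V)$ and $\psi(zw)=\varphi(zw)=0$, so $zw=0$. Hence
$z=yvz$ for some $y\colon C\to B$. Since $1-yv$ is invertible, $z=0$.
\end{proof}

\subsection{}
\begin{proof}[\bf Proof of Theorem 3.1]
Suppose that $\varphi\colon(-,X[d])\to D(X,-)$ is an isomorphism. Choose
$0\ne h\in(X,X[d])$ such that $\varphi(h)$ vanishes on the radical of
$\operatorname{End}(X)$. If $p\colon Z\to X$ is not a retraction, then
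$\varphi(hp)(u)=\varphi(h)(pu)=0$ for all $u\colon X\to Z$, so $hp=0$.
Completing $h$ to a triangle gives \eqref{AR}.

Conversely, let \eqref{AR} be an Auslander-Reiten triangle. We first
embed $(-,M[d])$ in $D(M,-)$ for $M=X$ and for $M=Y$.

\smallskip
{\em The end term.} Put $K=\Ker(-,f[1])$; it consists of the maps $hp$.
Choose a linear form $\operatorname{tr}$ on $(X,X[d])$ with
$\operatorname{tr}(h)\ne0$. If $hp\ne0$ then $p$ is a retraction, so
$\operatorname{tr}(hpu)\ne0$ for some $u$. Thus
$z\mapsto\operatorname{tr}(z\circ-)$ embeds $K$ in $D(X,-)$. Lemma 3.2
with $v=f[1]$ gives an embedding
\[
\varphi\colon(-,X[d])\hookrightarrow D(X,-).
\]

{\em The middle term.} Put $Y'=Y[1-d]$. The morphism
$f[1-d]\colon X\to Y'$ induces a map $(Y',-)\to(X,-)$ whose image consists
of the non-sections. Any section generates $(X,-)$, so the cokernel is a
simple functor. Hence so is its dual
\[
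S=\Ker\big(D(X,-)\to D(Y',-)\big).
\]
For non-invertible $r\in\operatorname{End}(X)$ we have
$\varphi(h)(r)=\varphi(hr)(1_X)=0$, so $\varphi(h)$ is a non-zero element
of $S(X)$. Since $h$ generates $K$ and $S$ is simple, $\varphi(K)=S$.
Therefore
\[
\Ker(-,g[1])\ \cong\ (-,X[d])/K\ \hookrightarrow\ D(X,-)/S\
\hookrightarrow\ D(Y',-).
\]
Lemma 3.2 with $v=g[1]$ embeds $(-,Y[1])$ in $D(Y',-)$. Shifting by
$d-1$ embeds $(-,Y[d])$ in $D(Y,-)$.

\smallskip
We have shown that $\dim(Z,M[d])\le\dim(M,Z)$ for $M=X,Y$ and all $Z$. In
$\A^{\rm op}$, whose shift is $[-1]$, the triangle \eqref{AR} gives an
Auslander-Reiten triangle of the same form, with $X[d-1]$ in the role of
$X$. So $\dim(M[-d],Z)\le\dim(Z,M)$ for $M=X[d-1],Y$ and all $Z$. After
shifting, these are the reverse inequalities. Both embeddings are
therefore isomorphisms.
\end{proof}

\section{\bf Minimal Calabi-Yau objects}

In this section $\A$ has a Serre functor $F$. The autoequivalence
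$G=[-d]\circ F$ permutes the isomorphism classes of indecomposables. For
a finite orbit $\mathcal O$, put
$X_{\mathcal O}=\bigoplus_{M\in\mathcal O}M$.

\begin{thm}
The map $\mathcal O\mapsto X_{\mathcal O}$ is a bijection from the finite
$G$-orbits to the isomorphism classes of minimal $d$-th CY objects. Each
$d$-th CY object is a finite direct sum of minimal ones, and
non-isomorphic minimal ones share no indecomposable summand.
\end{thm}

\begin{proof}[\bf Proof]
By the Krull-Schmidt property, $GX\cong X$ if and only if the
multiplicity of an indecomposable in $X$ is constant along each orbit. So
the $d$-th CY objects are the non-empty finite direct sums of objects
$X_{\mathcal O}$. Distinct orbits are disjoint, and all the assertions
follow.
\end{proof}

\section{\bf Calabi-Yau modules of self-injective Nakayama algebras}

We now find the orbits of $G=\Omega^{d+1}\circ\mathcal N$ in $\st$, for
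$\Lambda=\Lambda(n,t)$ and any $d\in\Z$.

\subsection{}
The Nakayama functor is a degree shift.

\begin{lem}
There is an isomorphism of functors $\mathcal N\cong\langle1-t\rangle$.
\end{lem}

\begin{proof}[\bf Proof]
Let $\varepsilon\in D\Lambda$ be $1$ on the paths of length $t-1$ and $0$
on the other paths. In the basis of paths, the bilinear form
$\varepsilon(ab)$ has a permutation matrix. So $D\Lambda$ is a free right
$\Lambda$-module with basis $\varepsilon$. Evaluating on paths gives
$x\varepsilon=\varepsilon x$ and $e_i\varepsilon=\varepsilon e_{i+t-1}$.
Hence $m\mapsto\varepsilon\otimes m$ is a natural isomorphism
$M\langle1-t\rangle\to\mathcal N(M)$.
\end{proof}

\subsection{}
Give the non-projective module $S_i^l$ the coordinates
\[
(c,y)=\Big(i+\frac l2,\ l-\frac t2\Big)\in(\mathbb Q/n\Z)\times\mathbb Q .
\]
They determine it. The kernel of $S_i^t\to S_i^l$ is $S_{i+l}^{t-l}$, so
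$\Omega(c,y)=(c+t/2,-y)$. By Lemma 5.1, $\mathcal N(c,y)=(c+1-t,y)$. Thus
\begin{equation}\label{G}
G^j(c,y)=\big(c+j\delta,\ (-1)^{j(d-1)}y\big),\qquad
\text{where }\ \delta=\delta(d)=1+\frac{(d-1)t}{2}.
\end{equation}

\begin{thm}
Let $q=2n/\gcd(2n,2\delta)$, the order of $\delta$ in $\mathbb Q/n\Z$. Up
to isomorphism, the minimal $d$-th CY $\Lambda$-modules are the modules
$\bigoplus_{j=0}^{r-1}G^j(S_i^l)$ with $i\in\Z/n\Z$ and $1\le l\le t-1$,
where
\[
G^j(S_i^l)=
\begin{cases}
S^{l}_{i+j\delta}, & j(d-1)\text{ even},\\[2pt]
S^{t-l}_{i+j\delta+l-t/2}, & j(d-1)\text{ odd},
\end{cases}
\qquad
r=\begin{cases}
q, & d\text{ odd or }2l=t,\\
\operatorname{lcm}(2,q), & \text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}[\bf Proof]
The first formula restates \eqref{G}. Also by \eqref{G}, $G^j$ fixes
$(c,y)$ if and only if $q\mid j$ and either $y=0$ or $j(d-1)$ is even. So
the orbit has $r$ elements, and Theorem 4.1 applies.
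\end{proof}

\begin{rem}
We translate this into the notation of [CZ], Theorem 5.5. There $\delta$
is called $d(t)$, and the integer $N=N(d,n,t)$ equals $q$ if
$\delta\in\Z$ and $q/2$ otherwise. The four lists given there are the
following instances of Theorem 5.2:
\begin{itemize}
\item $d$ odd, with $r=N$;
\item $d$ even and $t$ odd, with $r=2N$;
\item $d$, $t$ and $N$ even, with $r=N$;
\item $d$ and $t$ even and $N$ odd, with $r=N$ if $2l=t$ and $r=2N$ if
not.
\end{itemize}
That theorem also records, for a minimal CY module $M$ with $r$
indecomposable summands, the bounds
\[
\min\{d\ge0\mid r=N(d,n,t)\text{ or }r=2N(d,n,t)\}
\le\CYdim(M)<o([1]_M)\le2n .
\]
The last two hold because the CY condition on $M$ depends only on $d$
modulo $o([1]_M)$, and $\Omega^{2n}$ fixes every $(c,y)$. The first is
Theorem 5.2 for $d=\CYdim(M)$. Here, as in the proof in [CZ], minimality
must refer to this value of $d$. Indeed, over $\Lambda(3,2)$ the sum of
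the three simple modules is minimal for $d=1$ and has CY dimension $0$,
while the minimum on the left is $1$.
\end{rem}

\section{\bf Nakayama algebras with indecomposable Calabi-Yau modules}

It remains to decide when $G$ has a fixed point, and when it is
isomorphic to the identity functor.

\begin{thm}
For $t\ge3$, the algebra $\Lambda(n,t)$ has an indecomposable CY module
in exactly the following two cases.

$(i)$ $\gcd(n,t)=1$. This holds if and only if $\st$ is a CY category.
Its CY dimension is then $2m-1$, where $m\ge1$ is least such that
$n\mid(m-1)t+1$.

$(ii)$ $\gcd(n,t)\ne1$, $t=2s$ and $\gcd(n,s)=1$. Then $\gcd(n,t)=2$, and
there is a least $m\ge0$ such that $n\mid(2m-1)s+1$. Furthermore:

\quad$(a)$ the indecomposable CY modules are the $S_i^s$, $i\in\Z/n\Z$;

\quad$(b)$ the decomposable minimal $2m$-th CY modules are the
$S_i^l\oplus S_{i+l-s}^{t-l}$ with $1\le l\le s-1$ and $i\in\Z/n\Z$;

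\quad$(c)$ each module in $(a)$ and $(b)$ has CY dimension $2m$.
\end{thm}

Part $(i)$ requires an isomorphism of functors, which in general does not
follow from agreement on objects (see [D]). The next lemma supplies it.

\begin{lem}
On $\st$ there is an isomorphism of functors
$\Omega^2\cong\langle t\rangle$. In particular $[1]$ has finite order.
\end{lem}

\begin{proof}[\bf Proof]
Let $Q$ be the kernel of the multiplication map $P=k[x]\otimes_kM\to M$
of graded $k[x]$-modules. Since $x^tP\subseteq Q$, there is an exact
sequence, functorial in $M$,
\[
0\to x^tP/x^tQ\to Q/x^tQ\to P/x^tP\to M\to0 .
\]
As $P$ and $Q$ are free over $k[x]$, the two middle terms are free over
$k[x]/(x^t)$. So they are sums of modules $S_i^t$, and are projective.
Multiplication by $x^t$ identifies $M\langle t\rangle$ naturally with the
first term.
\end{proof}

\begin{proof}[\bf Proof of Theorem 6.1]
By \eqref{G}, $S_i^l$ is $d$-th CY if and only if $\delta(d)\in n\Z$ and
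either $d$ is odd or $2l=t$. We have
\[
\delta(2m-1)=(m-1)t+1,\qquad\text{and}\qquad
\delta(2m)=(2m-1)s+1\ \text{ if } t=2s .
\]
So $\delta(d)\in n\Z$ for some odd $d$ if and only if $\gcd(n,t)=1$. When
$\gcd(n,t)\ne1$, an indecomposable CY module can therefore exist only if
$t=2s$ and $\gcd(n,s)=1$.

$(i)$ If $F\cong[d]$, then $S_0^1$ is $d$-th CY. As $t\ne2$, this forces
$d=2m-1$ with $n\mid(m-1)t+1$. Conversely, for such a $d$, Lemmas 5.1 and
6.2 give
\[
G=\Omega^{2m}\circ\mathcal N\cong\langle(m-1)t+1\rangle=\operatorname{Id},
\]
so $F\cong[d]$. This proves $(i)$.

$(ii)$ Here $\gcd(n,t)=\gcd(n,2)=2$. Since $n$ is even, every solution $j$
of $js\equiv-1\pmod n$ is odd, so $m$ exists. For $d=2m$ we get
$G(c,y)=(c,-y)$. The fixed points of this map are the $S_i^s$, and its
other orbits are the pairs $\{S_i^l,S_{i+l-s}^{t-l}\}$ with $l<s$. This
gives $(b)$, and also $(a)$, because odd $d$ are excluded. Finally, the
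summands of a module in $(a)$ or $(b)$ have the same coordinate $c$. If
such a module is $d'$-th CY with $d'\ge0$, then $\delta(d')\in n\Z$ by
\eqref{G}. Hence $d'$ is even and $d'\ge2m$, which proves $(c)$.
\end{proof}

\end{document}
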